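\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{known}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Lic}{\mathbb{L}\mathrm{ic}_{\omega}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Lichnerowicz equation on klt pairs]{The Lichnerowicz equation on klt pairs with arbitrary cone angles}
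\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{constant scalar curvature K\"ahler metrics, cone singularities, klt pairs, Lichnerowicz operator, Fredholm alternative}

\begin{document}

\begin{abstract}
We prove a Fredholm alternative for the Lichnerowicz operator of a singular constant scalar curvature K\"ahler metric on a compact klt pair. The space and the divisor may be singular and the cone angles are arbitrary. We assume only that the potential and the logarithm of the volume density are bounded. If no angle is a multiple of $2\pi$, the kernel yields holomorphic vector fields tangent to the divisor; this fails at each of the angles $4\pi,6\pi,\dots$ For angles less than $2\pi$ we show that the kernel is the whole space of holomorphy potentials, and that solutions with $L^p$ data, $p>n$, have bounded gradient and bounded Laplacian. This description of the kernel fails at every angle greater than $2\pi$.
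\end{abstract}
\maketitle

\section{Introduction}

This paper develops the linear theory of constant scalar curvature K\"ahler (cscK) metrics with cone singularities when neither the divisor nor the ambient space need be smooth. Let $X$ be a connected compact normal K\"ahler space of dimension $n$, with K\"ahler form $\om_X$. Let
\[
D=\sum_i(1-\beta_i)D_i,\qquad \beta_i\in(0,\infty)\setminus\{1\},
\]
be a real divisor such that $(X,D)$ is klt. We do not require $D$ to be effective. The regular part $M=X_{\rm reg}\setminus\bigcup D_i$ carries an adapted volume form $\mu$, which is comparable to $|z_1|^{2\beta_i-2}$ times Lebesgue measure near a general point of $D_i=\{z_1=0\}$ (see Section \ref{setting}). A \emph{singular cone metric} on $(X,D)$ is a smooth K\"ahler metric $\om=\om_X+\ddb\vphi$ on $M$ such that
\begin{itemize}
\item the potential $\vphi$ is bounded,
\item $\om^n=e^F\mu$ with $F$ bounded.
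\end{itemize}
It is called cscK if its scalar curvature $S$ is constant on $M$. We assume no comparison with a model metric, and no growth condition on the derivatives of $\vphi$ or $F$. We study the \emph{Lichnerowicz equation}
\begin{equation}\label{Liceqn}
\Lic(u):=\Delta^2u+\dv\big(\Ric(\nabla u)\big)=f\qquad\text{on }M.
\end{equation}
For a cscK metric, $\Lic(u)=\Delta^2u+\langle\Ric,\ddb u\rangle$ is minus the linearisation of the scalar curvature.

Keller and Zheng \cite[Theorem 1]{KZ} considered a smooth divisor in a smooth manifold, and a cscK metric with potential in the H\"older space $C^{2,\alpha,\beta}$, under the restriction
\begin{equation}\label{C}\tag{C}
0<\beta<\tfrac12,\qquad \alpha\beta<1-2\beta .
\end{equation}
They proved that either \eqref{Liceqn} is uniquely solvable, or there is a holomorphic vector field tangent to $D$. Zheng \cite{Zh} extended this to $0<\beta\le1$. For simple normal crossing divisors with $\beta_i<1$, the Fredholm property and the description of the kernel appear in the openness argument of Zhang and Zhou \cite[Section 9]{ZZ}. These proofs rest on Schauder estimates for an explicit local model.

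\medskip

Our first theorem holds for all angles and all klt singularities. Let $W^{2,2}$ be the space of real functions with $u,\nabla u,\nabla^2u\in L^2(M,\om)$. Put $\cD u=\bar\p\nabla^{1,0}u$ and
\[
\cB(u,\phi)=\re\int_M\langle\cD u,\cD\phi\rangle\,\om^n,\qquad
\cN=\{u\in W^{2,2}:\cD u=0\}.
\]
The form $\cB$ defines an operator $\Lic:W^{2,2}\to(W^{2,2})^*$, which agrees with \eqref{Liceqn} in the sense of distributions on $M$. We call $u\in W^{2,2}$ a \emph{weak solution} if $\cB(u,\phi)=\int_Mf\phi\,\om^n$ for all $\phi\in W^{2,2}$.

\begin{thm}[Linear theory for all angles]\label{thmA}
Let $\om$ be a singular cone metric on a compact K\"ahler klt pair $(X,D)$ whose scalar curvature is bounded below, for instance a cscK metric. Then $\Lic:W^{2,2}\to(W^{2,2})^*$ is Fredholm of index zero. Its kernel is $\cN$, and its range is the annihilator of $\cN$.

If no $\beta_i$ is an integer, then for every $u\in\cN$ the field $\nabla^{1,0}u$ extends to a holomorphic vector field on $X$ tangent to $D$. In that case one of the following holds:
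\begin{itemize}
\item for every $f\in L^2$ with $\int_Mf\om^n=0$, equation \eqref{Liceqn} has a weak solution, unique up to a constant;
\item the kernel of $\Lic$ contains the potential of a nonzero holomorphic vector field on $X$ tangent to $D$.
\end{itemize}
\end{thm}

When $D$ is effective we determine the kernel and obtain uniform bounds up to the singular set. Let $\mathfrak h(X,D)$ be the Lie algebra of holomorphic vector fields $V$ on $X$, tangent to $D$, such that $V=\nabla^{1,0}_{\om_X}u_X$ for a smooth complex function $u_X$ on $X$. The function $u_X+V(\vphi)$ is then a holomorphy potential of $V$ with respect to $\om$. We denote by $\cP$ the space of all these functions, so that $\cP/\mathbb C\simeq\mathfrak h(X,D)$.

\begin{thm}[Bounded solutions]\label{thmB}
Let $\om$ be a cscK singular cone metric on a compact K\"ahler klt pair $(X,D)$ with all $\beta_i<1$; the case $D=0$ is allowed. Then $\cN\otimes\mathbb C=\cP$.

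Let $f\in L^p(M,\om)$ with $p>n$. Equation \eqref{Liceqn} has a solution with $u$ and $\Delta u$ bounded if and only if $f$ is orthogonal to $\cP$. There is then exactly one such solution orthogonal to $\cP$, and it satisfies
\begin{equation}\label{mainest}
\|u\|_{L^\infty}+\|\nabla u\|_{L^\infty}+\|\Delta u\|_{L^\infty}+\|\nabla^2u\|_{L^2}+\|\nabla\Delta u\|_{L^2}\le C\|f\|_{L^p}.
\end{equation}
\end{thm}

In particular the solution extends to a Lipschitz function on the metric completion of $M$. On log smooth pairs, Theorem \ref{thmB} and second order Schauder estimates give back the results quoted above (Section \ref{holder}). Neither condition on the angles can be relaxed.

\begin{thm}[Sharpness of the angle conditions]\label{thmC}\leavevmode
\begin{enumerate}
\item[(i)] For every integer $\beta\ge2$ there is a cscK metric on a compact curve, with all cone angles equal to $2\pi\beta$, for which both alternatives of Theorem \ref{thmA} fail.
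\item[(ii)] For every real $\beta>1$ there is a cscK metric on the Hirzebruch surface $\mathbb F_2$, with cone angle $2\pi\beta$ along a smooth curve, for which $\cP$ is not stable under complex conjugation. In particular $\cP\ne\cN\otimes\mathbb C$.
\end{enumerate}
\end{thm}

We comment on the setting and on the origin of the tools. Singular cscK metrics on klt varieties have been constructed, under a coercivity assumption, by Pan--T\^o--Trusiani \cite{PTT}, Pan--T\^o \cite{PT} and Liu \cite{Liu}. In this generality we have no local model and no pointwise bound for the Ricci curvature, which is a coefficient of $\Lic$. Our substitute is a Bochner inequality with a bounded weight, concave in $F$ (Lemma \ref{bochner}). It needs only a lower bound for $S$. Integrating $\ddb F$ by parts against such a weight, and using the function $e^{F/2}|\nabla F|^2$, are ideas from the estimates of Chen and Cheng \cite{CC}. The Sobolev inequality we use is due to Guo--Phong--Song--Sturm \cite{GPSS} and Guedj--T\^o \cite{GT}; we include a short proof.

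Theorem \ref{thmB} also needs an $L^2$ estimate of the Hessian by the Laplacian. Under a lower Ricci bound, such estimates belong to the RCD theory of singular K\"ahler spaces, see \cite{Sz,GSS} and the related Bochner argument in \cite[Section 6]{FGSW}. Approximations whose negative Ricci curvature is small in $L^1$ were used in \cite{CCHSTT}. We obtain approximations adapted to a scalar curvature bound from one step of the implicit scheme studied by Rubinstein \cite{Ru} and Berman \cite{Be}.

The paper is organised as follows. Section \ref{sec2} sets up Sobolev spaces and second order estimates for singular cone metrics. Section \ref{sec3} contains the Bochner inequality and the proof of Theorem \ref{thmA}. In Section \ref{sec4} we construct the approximations and estimate Hessians and the Ricci curvature. Theorem \ref{thmB} is proved in Section \ref{sec5}. Section \ref{sec6} contains the proof of Theorem \ref{thmC} and some remarks.

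\tableofcontents

\section{Singular cone metrics on klt pairs}\label{sec2}

\subsection{Resolution and conventions}\label{setting}
Fix a functorial log resolution $\pi:Y\to X$ of $(X,D)$, see \cite{Wl}. It is an isomorphism over $M$ and over the general point of each $D_i$, and $\Sigma=Y\setminus M=\bigcup E_a$ has simple normal crossings. There is an effective exceptional divisor $E$ with $-E$ relatively ample, and $Y$ carries a K\"ahler form $\om_Y$. Holomorphic vector fields on $X$ tangent to $D$ lift to fields on $Y$ tangent to $\Sigma$. Since $X$ is normal, holomorphic vector fields on $X_{\rm reg}$ extend to $X$. We omit $\pi^*$ from the notation.

The klt condition means that $K_X+D$ is $\mathbb R$-Cartier and pulls back to $K_Y+\sum c_aE_a$ with all $c_a<1$. A smooth metric on $K_X+D$ defines the volume form
\[
\mu=\prod_a|s_a|^{-2c_a}\,dV ,
\]
where $s_a$ is the section defining $E_a$, the norms are smooth, and $dV$ is a smooth volume form on $Y$. On $M$, the Ricci form of $\mu$ is the restriction of a smooth form $\theta$ on $X$. Let $s$ define $\Sigma+bE$ for a large integer $b$. For a suitable smooth norm and a constant $A_0>0$, the function $\rho=-\log|s|^2$ satisfies
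\begin{equation}\label{A0}
\rho\ge3,\qquad \ddb\rho\le A_0\om_X,\qquad -A_0\om_X\le\theta\le A_0\om_X\qquad\text{on }M .
\end{equation}

A bounded $A\om_X$-plurisubharmonic function on $M$ extends to $Y$. The Bedford--Taylor products \cite{BT} of the resulting currents put no mass on proper analytic subsets, and their total masses are cohomological. In particular $\tr_\om\om_Y$ is integrable against $\om^n$. We also use the following form of Yau's theorem.

\begin{known}[\cite{Yau,EGZ,DP}]\label{yau}
Let $0<\eps\le1$, and let $\Omega$ be a smooth positive volume form on $Y$ of total mass $\int_Y(\om_X+\eps\om_Y)^n$. There is a K\"ahler metric $\om_X+\eps\om_Y+\ddb\psi$ with volume form $\Omega$. For $\delta>0$, the oscillation of $\psi$ is bounded in terms of $\delta$ and $\|\Omega/dV\|_{L^{1+\delta}(dV)}$, independently of $\eps$.
\end{known}

Indices refer to a unitary frame, so that $\Delta u=u_{i\bar i}$ and $S=R_{i\bar i}$. The Riemannian metric is normalised by $\Delta=\dv\nabla$. For real functions we then have $\nabla u\cdot\nabla v=\re(u_{\bar i}v_i)$ and $\Ric(\nabla u)\cdot\nabla v=\re(R_{i\bar j}u_{\bar i}v_j)$. Integrals and the norms $\|\cdot\|_p$ refer to $(M,\om^n)$ unless stated otherwise.

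\emph{Until the end of Section \ref{sec5}, $\om$ is a singular cone metric with $S$ bounded below.} Put
\[
w=\tr_\om\om_X,\qquad H=F+A_0\vphi .
\]
As $\Ric=\theta-\ddb F$, we have $\Ric+\ddb H=\theta+A_0(\om-\om_X)$. So there is $C_1>0$ with
\begin{equation}\label{structure}
\Delta\vphi=n-w,\qquad -2A_0w\,\om\le\Ric+\ddb H\le A_0\om,\qquad \Delta H\le C_1 .
\end{equation}

\subsection{Sobolev spaces for singular cone metrics}
We write $W^{1,2}$ for the space of functions, or of tensors, with $\xi,\nabla\xi\in L^2$, and $\|\cdot\|_{1,2}$ for its norm.

\begin{lem}\label{hardy0}
Consider any K\"ahler metric on $M$. Let $\phi\in C_c^\infty(M)$, and let $\psi$ be smooth, with $|\psi|\le C_0$ and $\Delta\psi\ge h-C_0$ on the support of $\phi$, where $h\ge0$. Then $\int(h+|\nabla\psi|^2)\phi^2\le C\|\phi\|_{1,2}^2$, where $C$ depends only on $C_0$.
\end{lem}
\begin{proof}
Multiply $\Delta e^\psi\ge e^\psi(h+|\nabla\psi|^2-C_0)$ by $\phi^2$, integrate by parts, and use the Cauchy--Schwarz inequality.
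\end{proof}

Let $\eta=\log\log\rho$. A direct computation using \eqref{A0} gives
\begin{equation}\label{eta}
\ddb\frac1{\log\rho}\ \ge\ \sqrt{-1}\p\eta\wedge\bar\p\eta-A_0\om_X .
\end{equation}
Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We use the cutoff functions $\chi_m=\chi(\eta/m)\in C_c^\infty(M)$.

\begin{lem}[Hardy inequality]\label{hardylem}
Smooth compactly supported functions, or tensors, are dense in $W^{1,2}$. Every $\xi\in W^{1,2}$ satisfies
\begin{equation}\label{hardy}
\int\big(|\nabla\eta|^2+w+|\nabla\vphi|^2+|\nabla F|^2\big)|\xi|^2\le C\|\xi\|_{1,2}^2 .
\end{equation}
In particular $\int|\nabla\chi_m|^2|\xi|^2\to0$.
\end{lem}
\begin{proof}
By \eqref{eta}, the bounded function $1/\log\rho$ is $A_0\om_X$-plurisubharmonic, and $\int|\nabla\eta|^2\le nA_0\int_Y\om_X^n$. Hence $\|\nabla\chi_m\|_2\to0$. Density for functions follows by truncating and then multiplying by $\chi_m$. For functions, \eqref{hardy} follows from Lemma \ref{hardy0} applied to $1/\log\rho-A_0\vphi$, to $-\vphi$ and to $-H$. For a tensor $\xi$, apply this to $|\xi|\in W^{1,2}$. It then follows that $\chi_m\xi\to\xi$ in $W^{1,2}$.
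\end{proof}

\begin{lem}[Sobolev embedding]\label{sobolev}
For $1<\nu<\frac n{n-1}$ we have $\|\phi\|_{2\nu}\le C\|\phi\|_{1,2}$. The inclusion $W^{1,2}\subset L^2$ is compact, and the Poincar\'e inequality holds.
\end{lem}
\begin{proof}
Let $p>n$ be the exponent conjugate to $\nu$, and let $0\le h\in C_c^\infty(M)$ with $\|h\|_p\le1$. Since $c_a<1$, some power greater than one of $\om^n/dV$ is integrable against $dV$. By H\"older's inequality, the density of $\Omega=dV+h^n\om^n$ is bounded in some $L^{1+\delta}(dV)$, independently of $h$. Theorem \ref{yau} gives uniformly bounded solutions of $(\om_X+\eps\om_Y+\ddb\psi)^n=c\,\Omega$, where the constant $c$ is bounded above and away from zero. The arithmetic-geometric mean inequality gives
\[
\Delta(\psi-\vphi)\ge nc^{1/n}h-n-\eps\tr_\om\om_Y .
\]
Given $\phi\in C_c^\infty(M)$, choose $\eps$ with $\eps\tr_\om\om_Y\le1$ on its support. Lemma \ref{hardy0} yields $\int h\phi^2\le C\|\phi\|_{1,2}^2$. Taking the supremum over $h$ proves the first claim. Compactness follows from this, the finiteness of the volume and the local Rellich theorem. It implies the Poincar\'e inequality because $M$ is connected.
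\end{proof}

\subsection{Second order inequalities}
Differential inequalities are understood in the sense of distributions on $M$.

\begin{lem}\label{cacc}
Let $\psi\in W^{1,2}_{\rm loc}(M)$ be bounded, with $\Delta\psi\ge-r+\dv\bb$, where $r\in L^1$ and $\bb\in L^2$. Then $\psi\in W^{1,2}$, and
\[
\int\nabla\psi\cdot\nabla\zeta\le\int(r\zeta+\bb\cdot\nabla\zeta)
\]
for every bounded nonnegative $\zeta\in W^{1,2}$.
\end{lem}
\begin{proof}
Testing with $\chi_m^2(\psi-\inf\psi)$ bounds $\|\chi_m\nabla\psi\|_2$ independently of $m$. Then test with $\chi_m\zeta$ and let $m\to\infty$.
\end{proof}

\begin{lem}[Moser iteration]\label{moser}
Let $Q\ge1$ be continuous with $\sqrt Q\in W^{1,2}$. Assume that
\[
\dv(\kappa\nabla Q-\bb)\ge-aQ,\qquad|\bb|\le\sqrt a\,Q,
\]
where $\kappa$ and $a\ge 0$ are functions with $C_0^{-1}\le\kappa\le C_0$ and $\|a\|_p\le C_0$ for some $p>n$. Then $\sup Q\le C\int Q$, where $C$ depends only on $C_0$, $p$ and $\om$.
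\end{lem}
\begin{proof}
Let $p'$ be conjugate to $p$ and fix $\nu\in(p',\frac n{n-1})$. Suppose that $Q^\lambda\in L^{p'}$ for some $\lambda\ge\nu/p'$. Test the inequality with $\chi_m\min(Q,L)^{\lambda-1}$. The terms containing $\nabla\chi_m$ are bounded by
\[
CL^{\lambda-1}\big\||\nabla\chi_m|\sqrt Q\big\|_2\big(\|\nabla\sqrt Q\|_2+\|\sqrt{aQ}\|_2\big),
\]
which tends to zero by Lemma \ref{hardylem}. Let $m\to\infty$, use the Cauchy--Schwarz inequality, and let $L\to\infty$. We obtain $\int|\nabla Q^{\lambda/2}|^2\le C\lambda^2\int aQ^\lambda$, so $\|Q^\lambda\|_\nu\le C\lambda^2\|Q^\lambda\|_{p'}$. Since $Q\in L^\nu$, we may iterate with $\lambda=(\nu/p')^j$, $j\ge1$. Thus $Q$ is bounded and $\sup Q\le C\|Q\|_\nu\le C(\sup Q)^{1-1/\nu}\|Q\|_1^{1/\nu}$.
\end{proof}

\section{Lichnerowicz equations with arbitrary cone angles}\label{sec3}

\subsection{A truncated Bochner inequality}
The next lemma will be applied to $(M,\om)$ and to smooth metrics on $Y$. Its truncation allows an error $r$ that is small only in $L^1$.

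\begin{lem}\label{bochner}
Let $(Z,\om)$ be a K\"ahler manifold of dimension $n$. Let $H,\vphi$ be smooth functions and $w,r\ge0$ continuous functions on $Z$ such that, for one choice of the sign,
\begin{equation}\label{hyp}
\begin{gathered}
|H|+|\vphi|\le C_0,\qquad\Delta H\le C_0+r,\qquad\Delta\vphi\le n-w,\\
\pm(\Ric+\ddb H)\le\big(C_0(1+w)+r\big)\om .
\end{gathered}
\end{equation}
Let $\mathcal E$ be $(T^{1,0}Z)^{\otimes k}\otimes\mathbb C^l$ for the sign $+$, and its dual for the sign $-$. For every $A\ge0$ there are positive constants $K_1,K_2,C$, depending only on $n,k,l,C_0,A$, with the following property.

Put $\gamma=-K_1e^{-H}+K_2\vphi$ and $|\cdot|_\gamma^2=e^{-\gamma}|\cdot|^2$. For a smooth compactly supported section $\xi$ of $\mathcal E$ and $L>0$, put
\[
N=L+|\xi|_\gamma^2,\qquad q=\frac LN|\xi|_\gamma^2 .
\]
Then
\begin{equation}\label{trunc}
\int_Z\big(C^{-1}|\nabla\sqrt q|^2+Awq\big)\le3\int_Z\frac LN|\bar\p\xi|_\gamma^2+C\int_Zq(1+r),
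\end{equation}
and
\begin{equation}\label{untrunc}
\int_Z|\nabla^{1,0}\xi-\p\gamma\otimes\xi|_\gamma^2\le2\int_Z|\bar\p\xi|_\gamma^2+C\int_Z|\xi|_\gamma^2(1+r).
\end{equation}
\end{lem}
\begin{proof}
In this proof $\mathcal E$ carries the weighted metric and its Chern connection. We write $\xi_i,\xi_{\bar i}$ for the covariant derivatives and $\mathcal K=\sum_i[\nabla_i,\nabla_{\bar i}]$. Define a nonnegative Hermitian form $e$ and two functions by
\[
e(\zeta)=\frac LN\Big(|\zeta|^2-\frac{|\langle\zeta,\xi\rangle|^2}N\Big),\qquad e'=\sum_ie(\xi_i),\qquad e''=\sum_ie(\xi_{\bar i}).
\]
Expanding the derivatives gives
\[
\nabla_{\bar i}\Big(\frac LN\langle\xi_i,\xi\rangle\Big)-\nabla_i\Big(\frac LN\langle\xi_{\bar i},\xi\rangle\Big)=e'-e''-\frac LN\langle\mathcal K\xi,\xi\rangle .
\]
This is the Chern--Weil formula for the line spanned by $(\xi,\sqrt L)$ in $\mathcal E\oplus\mathbb C$.

Let $\Pi=\frac LN\,\xi\otimes\xi^*$, an endomorphism of trace $q$. For each of the $k$ tangent or cotangent factors of $\mathcal E$, take the trace of $\Pi$ over all the other factors, and let $\Pi_0$ be the sum of the results. It is a nonnegative Hermitian tensor of trace $kq$, and $\frac LN\langle\mathcal K\xi,\xi\rangle=q\Delta\gamma\pm\langle\Ric,\Pi_0\rangle$. Hence
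\begin{equation}\label{cw}
\int_Ze'\le\int_Ze''+\int_Zq\big(\Delta\gamma+kC_0(1+w)+kr\big)+\Big|\int_Z\langle\ddb H,\Pi_0\rangle\Big| .
\end{equation}

Write the derivative of $\xi$ in a real direction as $\dot\xi=a\xi+\zeta$ with $\zeta\perp\xi$. Then
\[
\dot\Pi=\frac LN(\zeta\otimes\xi^*+\xi\otimes\zeta^*)+2\re(a)\frac{L^2}{N^2}\xi\otimes\xi^*,\qquad
e(\dot\xi)=\frac LN|\zeta|^2+\frac{L^2}{N^2}|a|^2|\xi|^2 .
\]
Thus $|\dot\Pi|^2\le4q\,e(\dot\xi)$, and
\begin{equation}\label{dPi}
|\nabla\Pi_0|^2+|\nabla q|^2\le C(n,k,l)\,q\,(e'+e'').
\end{equation}
After one integration by parts, the last term of \eqref{cw} is therefore at most $\frac13\int_Z(e'+e'')+C_2\int_Zq|\nabla H|^2$, with $C_2=C_2(n,k,l)$.

Choose $K_1=C_2e^{C_0}$ and $K_2=A+kC_0$. Then
\[
\Delta\gamma=K_1e^{-H}(\Delta H-|\nabla H|^2)+K_2\Delta\vphi\le-C_2|\nabla H|^2-K_2w+C(1+r).
\]
Substituting in \eqref{cw}, we find
\[
\int_Z(e'+Awq)\le2\int_Ze''+C\int_Zq(1+r).
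\]
Letting $L\to\infty$ gives \eqref{untrunc}. To obtain \eqref{trunc}, add $\int_Ze''$ to both sides, and use \eqref{dPi} and $e''\le\frac LN|\bar\p\xi|_\gamma^2$.
\end{proof}

Note that $\frac12\min(|\xi|_\gamma^2,L)\le q\le\min(|\xi|_\gamma^2,L)$. By \eqref{structure}, the manifold $(M,\om)$ satisfies \eqref{hyp} with $r=0$, for both signs.

\subsection{Weak solutions: existence}

\begin{prop}[G\aa rding inequality]\label{korn}
Every section $\xi\in W^{1,2}$ of $T^{1,0}M$ or of its dual satisfies
\begin{equation}\label{korneq}
\|\nabla\xi\|_2\le C\big(\|\bar\p\xi\|_2+\|\xi\|_2\big).
\end{equation}
Every $u\in W^{2,2}$ satisfies $\|u\|_{W^{2,2}}^2\le C\big(\cB(u,u)+\|u\|_2^2\big)$.
\end{prop}
\begin{proof}
By density we may assume that $\xi$ is smooth with compact support. By \eqref{untrunc} and Kato's inequality, the right-hand side of \eqref{korneq} bounds both $\|\nabla^{1,0}\xi-\p\gamma\otimes\xi\|_2$ and the $W^{1,2}$ norm of the function $|\xi|_\gamma$. Since $|\nabla\gamma|\le C(|\nabla F|+|\nabla\vphi|)$, it also bounds $\|\p\gamma\otimes\xi\|_2$, by \eqref{hardy} applied to $|\xi|_\gamma$. This proves \eqref{korneq}.

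For real $u$, take $\xi=\nabla^{1,0}u$ to get $\|\nabla^2u\|_2\le C(\|\cD u\|_2+\|\nabla u\|_2)$. By Lemma \ref{hardylem} we also have $\|\nabla u\|_2^2=-\int u\Delta u\le C\|u\|_2\|\nabla^2u\|_2$. The second claim follows.
\end{proof}

\subsection{Vector fields in the kernel}

\begin{prop}\label{tangent}
Let $u\in\cN$ and $V=\nabla^{1,0}u$. Then $V\in L^p$ for every $p<\infty$. If $\beta_i\notin\mathbb Z$, then $V$ extends holomorphically across the general point of $D_i$ and is tangent to $D_i$.
\end{prop}
\begin{proof}
\textbf{Step 1: Integrability.} Apply \eqref{trunc} with $A=0$ to $\xi=(\chi_mV)^{\otimes k}$. As $V$ is holomorphic on $M$, we have $\frac LN|\bar\p\xi|_\gamma^2\le C_L|\nabla\chi_m|^2|V|^2$, and the integral of this tends to zero. Let $q$ be the bounded function attached to $V^{\otimes k}$. By Lemma \ref{sobolev}, we get $\|\sqrt q\|_{2\nu}\le C\|\sqrt q\|_2$ with $C$ independent of $L$. Choose a compact set $K\subset M$ whose complement has sufficiently small volume. H\"older's inequality on $M\setminus K$ then gives $\|\sqrt q\|_{2\nu}\le2C\|\sqrt q\|_{L^2(K)}$. Letting $L\to\infty$ shows that $V\in L^{2k}$.

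\textbf{Step 2: Poles.} Write $\beta=\beta_i$. Let $D_i^\circ$ be the set of points of $D_i$ at which $X$ and the support of $D$ are smooth. Near such a point choose coordinates $(z_1,z')$ with $D_i=\{z_1=0\}$, and let $d\lambda$ be Lebesgue measure. Then $\om^n$ is comparable to $|z_1|^{2\beta-2}d\lambda$. By \eqref{hardy}, the function $|V|_{\om_X}^2\le w|V|^2$ is integrable. So $V$ is meromorphic along $D_i^\circ$.

If $V\ne0$, write $V=z_1^{-d}W$, where $d\in\mathbb Z$ and $W$ is holomorphic and does not vanish identically on $D_i$. There are two cases to exclude: $d\ge0$ with $W$ generically transverse to $D_i$, and $d\ge1$ with $W$ tangent to $D_i$.

\textbf{Step 3: The transverse case.} Near a general point of $D_i$, flow-box coordinates for $W$ give $V=c\,z_1^{-d}\p/\p z_1$, with $c$ a holomorphic unit and $D_i=\{z_1=0\}$. Replace $z_1$ by a $(d+1)$-th root of $(d+1)\int_0^{z_1}t^dc(t,z')^{-1}dt$. Then $V=z_1^{-d}\p/\p z_1=\p/\p\zeta$, where $\zeta=z_1^{d+1}/(d+1)$.

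Since $u$ is real, $\im V$ is Hamiltonian and preserves $\om^n$. So the density of $\om^n$ in the coordinates $(\zeta,z')$ is constant along a ray on which $z'$ is fixed and $\zeta$ is purely imaginary. This density is comparable to $|z_1|^{2(\beta-1-d)}$. Hence $\beta=d+1$, contrary to the assumption.

\textbf{Step 4: The tangential case.} Here $n\ge2$. Near any point of $D_i^\circ$ where $W\ne0$, choose coordinates with $D_i=\{z_1=0\}$ and $W=\p/\p z_2$. Let $\Phi$ be a bounded plurisubharmonic local potential of $\om$. Off $D_i$ we have $0\le\Phi_{z_2\bar z_2}=|W|^2\le C|z_1|^2|V|^2$. Let $\zeta(z')$ be a test function. Step 1 and H\"older's inequality give
\[
\Big|\frac1{\pi\eps^2}\int_{|z_1|<\eps}\Phi\,\zeta_{z_2\bar z_2}\,d\lambda\Big|\le C\int_{|z_1|<\eps}|V|^2d\lambda\le C\|V\|_{2p}^2\,\eps^{2-2\beta/p}
\]
for $p>\max(1,\beta)$. As $\eps\to0$, the averages of $\Phi$ over the discs $|z_1|<\eps$ decrease to $\Phi(0,z')$. Hence the plurisubharmonic function $\Phi(0,\cdot)$ is harmonic in $z_2$. The same holds for its mollifications, whose Monge--Amp\`ere measures therefore vanish. So $(\ddb\Phi(0,\cdot))^{n-1}=0$.

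It follows that, on the strict transform of $D_i$, the Monge--Amp\`ere measure of the restriction of $\om$ is carried by a pluripolar set, and so is zero. But its total mass is $\int_{D_i}\om_X^{n-1}>0$. This is a contradiction.
\end{proof}

\subsection{The Fredholm alternative}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{korn} and the Lax--Milgram theorem, $\Lic+1$ is an isomorphism from $W^{2,2}$ to its dual. The inclusion $W^{2,2}\subset L^2$ is compact, so $\Lic$ is Fredholm of index zero. The form $\cB$ is symmetric and $\cB(u,u)=\|\cD u\|_2^2$. Hence the kernel is $\cN$ and the range is its annihilator.

Suppose that no $\beta_i$ is an integer, and let $u\in\cN$. By Proposition \ref{tangent} and Hartogs' theorem, $\nabla^{1,0}u$ extends to $X_{\rm reg}$, hence to $X$, and it is tangent to $D$. The two alternatives correspond to $\cN=\mathbb R$ and $\cN\ne\mathbb R$.
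\end{proof}

\section{Hessian estimates for cone angles less than $2\pi$}\label{sec4}

In this section and the next, all $\beta_i$ are less than $1$. Thus every $E_a$ with $c_a<0$ is exceptional.

\subsection{Approximate metrics}
Smoothing $F$ directly would destroy the bound $\Delta H\le C_1$. We recover this bound, up to a small error in $L^1$, by solving a second Monge--Amp\`ere equation.

\begin{prop}\label{approx}
There are K\"ahler metrics $\om_j=\om_X+\eps_j\om_Y+\ddb\vphi_j$ on $Y$, and functions $H_j$ and $r_j\ge0$, with the following properties.
\begin{enumerate}
\item[(i)] The data $\om_j$, $H_j$, $\vphi_j$, $w_j=\tr_{\om_j}\om_X$ and $r_j$ satisfy \eqref{hyp} with the sign $-$ and with $C_0$ independent of $j$. Moreover $\int_Yr_j\om_j^n\to0$.
\item[(ii)] $\om_j\to\om$ almost everywhere. The coefficients of $\om_j^{n}$ and $\om_j^{n-1}$ converge to those of $\om^n$ and $\om^{n-1}$ in $L^1(Y,dV)$.
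\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1: Smoothing the volume form.} Put $\mu_\eps=\prod_a(|s_a|^2+\eps)^{-c_a}dV$. Choose uniformly bounded functions $F_\eps\in C^\infty(Y)$ that converge almost everywhere to $F$ and satisfy $\int_Ye^{F_\eps}\mu_\eps=\int_Y(\om_X+\eps\om_Y)^n$. Solve
\[
\om_\eps=\om_X+\eps\om_Y+\ddb\vphi_\eps,\qquad\om_\eps^n=e^{F_\eps}\mu_\eps,\qquad\int(\vphi_\eps-\vphi)=0 .
\]
By Theorem \ref{yau} the $\vphi_\eps$ are uniformly bounded. By dominated convergence, $\om_\eps^n\to\om^n$ in total variation. In the inequality
\[
\Delta(\vphi_\eps-\vphi)\ge n(\om_\eps^n/\om^n)^{1/n}-n-\eps\tr_\om\om_Y
\]
the right-hand side therefore tends to zero in $L^1$. Apply Lemma \ref{cacc} to $\psi=\vphi_\eps-\vphi$ with $\zeta=\psi-\inf\psi$. We get $\|\nabla(\vphi_\eps-\vphi)\|_2\to0$, and so $\vphi_\eps\to\vphi$ in $L^2$.

\textbf{Step 2: The second equation.} Fix $t\in(0,1)$ and put $H_\eps=F_\eps+A_0\vphi_\eps$. The Aubin--Yau theorem \cite{Au,Yau} gives a smooth solution $H'=H'_{t,\eps}$ of
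\[
\om'=\om_\eps+t\ddb H'>0,\qquad(\om')^n=e^{G}\om_\eps^n,\qquad G=H'-H_\eps .
\]
By the maximum principle $\sup|H'|\le\sup|H_\eps|$. So $H'$ and $G$ are bounded independently of $t$ and $\eps$. Moreover
\begin{equation}\label{DH}
t\Delta_{\om'}H'=n-\tr_{\om'}\om_\eps\le n(1-e^{-G/n})\le G .
\end{equation}
We claim that, with $C_1$ as in \eqref{structure} and $t$ fixed,
\begin{equation}\label{claim}
\lim_{\eps\to0}\int_Y(G-C_1t)_+\,\om_\eps^n=0 .
\end{equation}

Consider the bounded function $\Psi=\vphi_\eps-\vphi+t(H'-H)$ on $M$. We have
\begin{gather*}
\om'=\om+\eps\om_Y+\ddb(\Psi+tH),\\
\log\frac{(\om')^n}{\om^n}=\frac\Psi t-\Big(\frac1t+A_0\Big)(\vphi_\eps-\vphi)+\log\frac{\mu_\eps}\mu .
\end{gather*}
The inequalities $\tr_\om\om'\ge n+\log((\om')^n/\om^n)$ and $\Delta H\le C_1$ give
\[
\Delta\Psi\ge\frac\Psi t-C_1t-r_\eps,\qquad\text{with }\|r_\eps\|_1\to0 .
\]
Lemma \ref{cacc} with $\zeta=(\Psi/t-C_1t)_+$ gives $\int\zeta^2\le\|\zeta\|_\infty\|r_\eps\|_1\to0$. Now $G-\Psi/t\to0$ in measure, and $G$ is bounded. This proves \eqref{claim}.

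\textbf{Step 3: Convergence.} Take $t_j\to0$. By \eqref{claim} we can choose $\eps_j\to0$ such that the corresponding functions $G_j$ satisfy $\int_Y(G_j/t_j-C_1)_+\om_{\eps_j}^n\to0$. Let $\om_j$ and $H_j$ be the corresponding $\om'$ and $H'$, and let $\vphi_j=\vphi_{\eps_j}+t_jH_j$. The measures $\om_j^n=e^{G_j}\om_{\eps_j}^n$ and $\om_{\eps_j}^n$ have the same mass, and $\int_Y(e^{G_j}-1)_+\om_{\eps_j}^n\to0$. Hence $\om_j^n\to\om^n$ in total variation.

For cohomological reasons $\int_M\om_j\wedge\om^{n-1}\to\int_M\om^n$. So the nonnegative function $\frac1n\tr_\om\om_j-(\om_j^n/\om^n)^{1/n}$ tends to zero in $L^1$. Along a subsequence, the arithmetic and geometric means of the eigenvalues of $\om_j$ with respect to $\om$ both tend to $1$ almost everywhere. Thus $\om_j\to\om$ almost everywhere. The total mass of $\om_Y\wedge\om_j^{n-1}$ tends to that of $\om_Y\wedge\om^{n-1}$, so Scheff\'e's lemma completes the proof of (ii).

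\textbf{Step 4: Ricci curvature.} Write $\eps=\eps_j$. Let $\Theta_a$ be the curvature form of the norm on $\cO(E_a)$. Then $\Ric(\mu_\eps)=\theta+\sum c_a\sigma_a$, where
\[
\sigma_a=\Theta_a+\ddb\log(|s_a|^2+\eps)\ge-\sigma_a^-,\qquad\sigma_a^-=\frac{C\eps}{|s_a|^2+\eps}\,\om_Y .
\]
Since $\om_j^n=e^{H_j-A_0\vphi_\eps}\mu_\eps$, we obtain $\Ric(\om_j)+\ddb H_j\ge-2A_0\om_X-\tau_j$, with
\[
\tau_j=A_0\eps\om_Y+\sum_{c_a>0}c_a\sigma_a^-+\sum_{c_a<0}|c_a|(\sigma_a+\sigma_a^-)\ge0 .
\]
By (ii) and dominated convergence, $\int_Y\sigma_a^-\wedge\om_j^{n-1}\to0$. If $c_a<0$ then $E_a$ is exceptional, and so
\[
\int_Y\sigma_a\wedge\om_j^{n-1}=2\pi\int_{E_a}(\om_X+\eps\om_Y)^{n-1}\longrightarrow0 .
\]
In view of \eqref{DH}, property (i) holds with $r_j=(G_j/t_j-C_1)_++\tr_{\om_j}\tau_j$.
\end{proof}

\subsection{An $L^2$ estimate for the Hessian}

\begin{prop}\label{hessian}\leavevmode
\begin{enumerate}
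\item[(i)] $w\in L^p$ for every $p<\infty$.
\item[(ii)] If $u\in W^{1,2}$ and $\Delta u\in L^2$, then $u\in W^{2,2}$. In particular $\Delta$ maps $W^{2,2}$ onto the space of $L^2$ functions with integral zero.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Cover $X$ by finitely many local embeddings, with holomorphic coordinate functions $f_{b,i}$. Choose smooth cutoff functions $\vartheta_b$, supported in these charts and without common zero. The family $\xi_0=(\vartheta_b\,df_{b,i})$ is a smooth vector valued $(1,0)$-form on $Y$. With respect to $\om_j$ it satisfies $C^{-1}w_j\le|\xi_0|^2\le Cw_j$ and $|\bar\p\xi_0|^2\le Bw_j|\xi_0|^2$, with constants independent of $j$.

Apply \eqref{trunc} on $(Y,\om_j)$ to $\xi=\xi_0^{\otimes k}$, with $A=3k^2B+1$. Since $|\bar\p\xi|^2\le k^2Bw_j|\xi|^2$, the $\bar\p$ term is absorbed on the left, and
\[
\int_Yw_j\min(w_j^k,L)\,\om_j^n\le C\int_Y\min(w_j^k,L)\,\om_j^n+CL\int_Yr_j\om_j^n .
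\]
Let $j\to\infty$, using Fatou's lemma on the left, and then let $L\to\infty$. We obtain $\int w^{k+1}\le C\int w^k$. As $w\in L^1$, this proves (i).

(ii) Let $f\in C_c^\infty(M)$, and let $u\in W^{1,2}$ be the unique solution of $(\Delta-1)u=f$. By density, it suffices to prove that $\|\nabla^2u\|_2\le C\|f\|_2$.

Solve $(\Delta_{\om_j}-1)u_j=f$ on $Y$. Then $\sup|u_j|\le\sup|f|$. By Proposition \ref{approx}(ii), any weak-$*$ limit of the $u_j$ in $L^\infty$ solves the same equation as $u$ on $M$. It is smooth and bounded, so it lies in $W^{1,2}$ by Lemma \ref{cacc}, and it equals $u$. For $\phi\in C_c^\infty(M)$ it follows that
\[
\|u_j-\phi\|_{W^{1,2}(\om_j)}^2=\int_Yf(2\phi-u_j)\,\om_j^n+\|\phi\|_{W^{1,2}(\om_j)}^2\longrightarrow\|u-\phi\|_{1,2}^2 .
\]
The limit can be made arbitrarily small. Hence $\p u_j\to\p u$ in measure, and almost everywhere along a subsequence.

On the compact K\"ahler manifold $(Y,\om_j)$, the $L^2$ norms of $\ddb u_j$ and $\Delta_{\om_j}u_j$ are equal. These norms, and that of $\p u_j$, are at most twice the $L^2$ norm of $f$. Apply \eqref{trunc} to $\xi=\p u_j$ with $A=0$, and call $q_j$ the resulting truncation. By \eqref{eta}, Lemma \ref{hardy0} applies to $\om_j$ with $\psi=1/\log\rho-A_0\vphi_j$ and $h=|\nabla\eta|_{\om_j}^2$, uniformly in $j$. It extends to the Lipschitz function $\sqrt{q_j}$, because $C_c^\infty(M)$ is dense in $W^{1,2}(Y,\om_j)$. Together these give
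\[
\int_Y|\nabla\eta|_{\om_j}^2\,q_j\,\om_j^n\le C\int_Yf^2\om_j^n+CL\int_Yr_j\om_j^n .
\]
Letting $j\to\infty$ and then $L\to\infty$, we get $\int|\nabla\eta|^2|\nabla u|^2<\infty$. So $\int|\nabla\chi_m|^2|\nabla u|^2\to0$.

Two integrations by parts on $M$ give
\[
\int\chi_m^2\big(|u_{i\bar j}|^2-(\Delta u)^2\big)=\int\big((\chi_m^2)_{\bar i}\,u_i\Delta u-(\chi_m^2)_{\bar j}\,u_iu_{j\bar i}\big).
\]
By the Cauchy--Schwarz inequality, $\|\ddb u\|_2\le C\|\Delta u\|_2\le C\|f\|_2$. Finally apply \eqref{korneq} to $\chi_m\p u$ and let $m\to\infty$. The last assertion follows from the Poincar\'e inequality and the Lax--Milgram theorem.
\end{proof}

\subsection{Ricci curvature of cscK metrics}
From here until the end of Section \ref{sec5}, $\om$ is cscK. The next proposition takes the place of a pointwise bound on $\Ric$.

\begin{prop}\label{ricci}
The function $P=e^{F/2}|\nabla F|^2$ is bounded. There are $c>0$, a function $a\in\bigcap_{p<\infty}L^p$ and a smooth vector field $\bb$ with $|\bb|^2\le a$, such that
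\begin{equation}\label{DP}
\Delta P\ge c\big(|\Ric|^2+|\nabla P|^2\big)-a+\dv\bb .
\end{equation}
Moreover every $\xi\in W^{1,2}$ satisfies
\begin{equation}\label{formbound}
\int\big(|\Ric|^2+|\nabla P|^2\big)|\xi|^2\le C\|\xi\|_{1,2}^2 .
\end{equation}
\end{prop}
\begin{proof}
We have $|\theta|\le Cw$ and $\Delta F=\tr_\om\theta-S$. By Proposition \ref{hessian}, both lie in every $L^p$, and $F\in W^{2,2}$. Then $|\nabla F|^2\in L^2$, by \eqref{hardy} with $\xi=\nabla F$. It follows that $\sqrt{1+P}\in W^{1,2}$.

Recall Bochner's formula for a real function:
\begin{equation}\label{boch}
\Delta|\nabla u|^2=|u_{ij}|^2+|u_{i\bar j}|^2+\Ric(\nabla u)\cdot\nabla u+2\nabla\Delta u\cdot\nabla u .
\end{equation}
As in \cite{CC}, the factor $e^{F/2}$ cancels the contribution of $\ddb F$ to the Ricci term. With $\bb=2e^{F/2}\Delta F\,\nabla F$, we find
\begin{multline*}
\Delta P=e^{F/2}\Big(\big|F_{ij}+\tfrac12F_iF_j\big|^2+|F_{i\bar j}|^2\Big)+\dv\bb\\
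+e^{F/2}\Big(\theta_{i\bar j}F_{\bar i}F_j-\tfrac12\Delta F\,|\nabla F|^2-2(\Delta F)^2\Big).
\end{multline*}
So Lemma \ref{moser} applies to $Q=1+P$ with $a=C(1+w^2)$, and $P$ is bounded.

Now $\Ric=\theta-\ddb F$ and $P_j=e^{F/2}\big((F_{ij}+\frac12F_iF_j)F_{\bar i}+F_iF_{j\bar i}\big)$. Hence the same identity gives \eqref{DP}, after enlarging the constant in $a$. For $\phi\in C_c^\infty(M)$, multiply \eqref{DP} by $\phi^2$ and integrate:
\[
c\int\big(|\Ric|^2+|\nabla P|^2\big)\phi^2\le\int a\phi^2+2\int\big(|\nabla P|+\sqrt a\big)|\phi||\nabla\phi| .
\]
The Cauchy--Schwarz and Sobolev inequalities give \eqref{formbound} for $\phi$. By density it holds for $|\xi|$.
\end{proof}

\section{Bounded solutions of the Lichnerowicz equation}\label{sec5}

\subsection{Weak solutions: regularity}
By \eqref{formbound}, $\Ric(\nabla u)\in L^2$ for every $u\in W^{2,2}$. By Lemma \ref{sobolev}, $L^p$ embeds in the dual of $W^{1,2}$ for $p>n$.

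\begin{lem}\label{ibp}
For $u,\phi\in W^{2,2}$, the integral $\int\langle\cD u,\cD\phi\rangle$ is real, and
\begin{equation}\label{ibpeq}
\cB(u,\phi)=\int\big(\Delta u\,\Delta\phi-\Ric(\nabla u)\cdot\nabla\phi\big).
\end{equation}
\end{lem}
\begin{proof}
Compactly supported sections $V,W$ of $T^{1,0}M$ satisfy
\[
\int\nabla_{\bar j}V^i\,\overline{\nabla_{\bar i}W^j}=\int\Big(\nabla_iV^i\,\overline{\nabla_jW^j}-R_{i\bar j}V^i\overline{W^j}\Big).
\]
By density and \eqref{formbound}, this holds for $V=\nabla^{1,0}u$ and $W=\nabla^{1,0}\phi$. It remains to see that $\int R_{i\bar j}u_{\bar i}\phi_j$ is real. For $\phi\in C_c^\infty(M)$ it equals $-\int\phi\langle\Ric,\ddb u\rangle$, by the Bianchi identity and the constancy of $S$. The general case follows by density in $W^{1,2}$.
\end{proof}

\begin{prop}\label{regularity}
Let $f\in L^p$ with $p>n$, and let $u$ be a weak solution of \eqref{Liceqn}. Then the left-hand side of \eqref{mainest} is at most $C(\|f\|_p+\|u\|_2)$.
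\end{prop}
\begin{proof}
Normalise so that $\|f\|_p+\|u\|_2\le1$. By Proposition \ref{korn}, $\|u\|_{W^{2,2}}\le C$. Put $v=\Delta u$.

\textbf{Step 1: $W^{1,2}$ estimate of $v$.} Testing the equation with constants gives $\int f=0$. Let $v'\in W^{1,2}$ be the solution with integral zero of $\Delta v'=f-\dv(\Ric(\nabla u))$. It satisfies $\|v'\|_{1,2}\le C$. By \eqref{ibpeq}, $\int(v-v')\Delta\phi=0$ for all $\phi\in W^{2,2}$. Proposition \ref{hessian}(ii) then gives $v=v'$.

\textbf{Step 2: A differential inequality.} Interior regularity gives $u\in W^{4,p}_{\rm loc}(M)$, which justifies the computations below. For a constant $A\ge1$ put
\[
U=1+v^2+A|\nabla u|^2,\qquad I=|\nabla v|^2+\tfrac A2\big(|u_{ij}|^2+|u_{i\bar j}|^2\big).
\]
Then $\sqrt U\in W^{1,2}$, and the Cauchy--Schwarz inequality gives $|\nabla U|^2\le4UI$. We compute $\Delta U$ from \eqref{boch} and from $\Delta v=f-\langle\Ric,\ddb u\rangle$. The terms without a sign are bounded as follows:
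\begin{gather*}
2|v||\Ric||u_{i\bar j}|\le\tfrac A2|u_{i\bar j}|^2+\tfrac2A|\Ric|^2U,\qquad
A|\Ric||\nabla u|^2\le\big(\tfrac1A|\Ric|^2+A\big)U,\\
2A|\nabla v||\nabla u|\le|\nabla v|^2+AU,\qquad2|vf|\le|f|U .
\end{gather*}
Therefore
\begin{equation}\label{DU}
\Delta U\ge\frac{|\nabla U|^2}{4U}-\Big(\frac3A|\Ric|^2+2A+|f|\Big)U .
\end{equation}

\textbf{Step 3: Removing the Ricci term.} Let $P,c,a,\bb$ be as in Proposition \ref{ricci}. Put $h_1=1+\sup P$ and $h=h_1-P$, so that $1\le h\le h_1$. Fix $A\ge3h_1/c$. We have
\[
\dv\big(h^2\nabla(U/h)\big)=h\Delta U+U\Delta P .
\]
Insert \eqref{DU} and \eqref{DP}. By the choice of $A$, the terms in $|\Ric|^2U$ have a nonnegative sum. Also $U\dv\bb\ge\dv(U\bb)-|\nabla U|^2/(4U)-aU$. Hence
\[
\dv\big(h^2\nabla(U/h)-U\bb\big)\ge-C(1+a+|f|)\,U .
\]
The function $Q=h_1U/h$ satisfies $1\le U\le Q$, and $\sqrt Q\in W^{1,2}$ by \eqref{formbound}. Lemma \ref{moser} gives $\sup U\le C\int U\le C$. This bounds $\nabla u$ and $\Delta u$. Finally, Lemma \ref{moser} applied to $1+u^2$ bounds $u$.
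\end{proof}

\subsection{Holomorphy potentials}

\begin{prop}\label{kernel}
We have $\cN\otimes\mathbb C=\cP$.
\end{prop}
\begin{proof}
Since $\beta_i<1$, a locally defined holomorphic function on $M$ that is square integrable against $\om^n$ extends across the general points of $D$. By normality it extends to $X$.

Let $u\in\cN$. By Theorem \ref{thmA}, the field $V=\nabla^{1,0}u$ is holomorphic on $X$ and tangent to $D$. The function $u_X=u-V(\vphi)$ lies in $L^2$ by \eqref{hardy}, and $\nabla_{\om_X}^{1,0}u_X=V$. If $\Phi$ is a smooth local potential of $\om_X$, then $u_X-V(\Phi)$ is holomorphic on $M$ and square integrable. So $u_X$ is smooth on $X$, and $u\in\cP$.

Conversely, let $u=u_X+V(\vphi)\in\cP$. The lift of $V$ is tangent to $\Sigma$, so $V(\rho)$ and the divergence $\dv_\mu V$ are smooth on $Y$. Hence $|V\chi_m|+|\bar VV\chi_m|\le C/m$. Two integrations by parts show that, for every smooth bounded $\psi$ on $M$,
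\[
\Big|\int_M\chi_m\,V\bar V\psi\;d\mu\Big|\le C\sup|\psi| .
\]
Take $\psi=\vphi$. Since $V\bar V\vphi=|V|^2-|V|_{\om_X}^2$, we get $V\in L^2$. Next take $\psi=\vphi^2$. Since $V\bar V\vphi^2=2|V\vphi|^2+2\vphi V\bar V\vphi$, we get $u\in L^2$. As $\nabla F$ is bounded,
\[
\Delta u=\nabla_iV^i=\dv_\mu V+V(F)\in L^2 .
\]

Let $\zeta$ be a smooth complex function on $M$ with $\zeta,\bar\p\zeta\in L^2$. Integrating $\bar V(\chi_m\zeta)$ by parts and using $|V\chi_m|\le C/m$, we find
\begin{equation}\label{dual}
\int\langle\bar\p\zeta,\bar\p u\rangle=\int\bar V\zeta=-\int\zeta\,\overline{\Delta u}.
\end{equation}
The choice $\zeta=1$ gives $\int\Delta u=0$. By Proposition \ref{hessian}(ii), there is $u'\in W^{2,2}\otimes\mathbb C$ with $\Delta u'=\Delta u$. Since $\int|\nabla\chi_m|^2|\nabla u'|^2\to0$, we also have $\int\langle\bar\p\zeta,\bar\p u'\rangle=-\int\zeta\,\overline{\Delta u}$. Subtract this from \eqref{dual} and take $\zeta=u-u'$. We find that $u-u'$ is holomorphic, hence constant. So $u\in W^{2,2}\otimes\mathbb C$. By Lemma \ref{ibp},
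\[
\|\cD\re u\|_2^2+\|\cD\im u\|_2^2=\|\cD u\|_2^2=0 .
\]
Thus $u\in\cN\otimes\mathbb C$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertion is Proposition \ref{kernel}. Let $u$ solve \eqref{Liceqn} on $M$, with $u$ and $v=\Delta u$ bounded. By Lemma \ref{cacc} and Proposition \ref{hessian}, $u\in W^{2,2}$. The bounded function $v$ satisfies $\Delta v=f-\dv(\Ric(\nabla u))$, so $v\in W^{1,2}$, again by Lemma \ref{cacc}. By density this equation may be tested with any $\phi\in W^{2,2}$. Then \eqref{ibpeq} shows that $u$ is a weak solution.

Conversely, every weak solution is bounded with bounded Laplacian, by Proposition \ref{regularity}. So the two notions of solution agree, and Theorem \ref{thmA} gives the existence and uniqueness statements. It also gives $\|u\|_2\le C\|f\|_p$ for the solution orthogonal to $\cN$. Estimate \eqref{mainest} now follows from Proposition \ref{regularity}.
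\end{proof}

\section{Further applications and remarks}\label{sec6}

We shall use the classical argument of Matsushima and Lichnerowicz in the following form.

\begin{rem}\label{reductive}
For any angles, if $\cP$ is stable under conjugation, then $\mathfrak h(X,D)$ is reductive. Indeed, $\mathfrak h(X,D)$ is then the complexification of the real Lie algebra $\mathfrak k$ of fields with a purely imaginary potential in $\cP$. The flows of these fields preserve $M$ and $\om$. The fields lie in $L^2$, by an argument in the proof of Proposition \ref{kernel} that does not involve the angles. So $\mathfrak k$ has an invariant inner product.
\end{rem}

\subsection{Cone angles greater than $2\pi$}

\begin{proof}[Proof of Theorem \ref{thmC}]
(i) Let $X\to\mathbb P^1$ be the cyclic cover $y^\beta=\prod_{i=1}^{3\beta}(z-z_i)$, with distinct $z_i$. Its genus $g$ satisfies $2g-2=\beta(3\beta-5)>0$, so $X$ has no nonzero holomorphic vector field. The pull-back of the round metric has constant curvature, and cone angle $2\pi\beta$ at the ramification points. The pull-back of a first spherical harmonic has bounded covariant derivatives, and its gradient is holomorphic on $M$. So $\cN\ne\mathbb R$, and both alternatives fail.

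(ii) We use the momentum construction \cite{HS}, which Hashimoto \cite{Ha} applied to cone metrics. View $\mathbb F_2$ as the compactification of $\cO(-2)\to\mathbb P^1$, and let $D_1$ be the zero section. Let $\tau$ be the logarithm of the squared fibre norm, for the norm such that $\om_0=\ddb\tau$ is a metric on $\mathbb P^1$ with $\Ric(\om_0)=\om_0$. For $a\in(0,1)$ define a positive function $\Theta$ on $(a,1)$ by
\[
y\,\Theta(y)=(y-a)(1-y)\ell(y),\qquad\ell\text{ affine},\quad\ell(a)=\frac{\beta a}{1-a},\quad\ell(1)=\frac1{1-a}.
\]
Let $y(\tau)\in(a,1)$ solve $dy/d\tau=\Theta(y)$, and put
\[
\om=y\,\om_0+\Theta(y)\sqrt{-1}\p\tau\wedge\bar\p\tau .
\]
We have $\Theta'(a)=\beta$ and $\Theta'(1)=-1$. So $\om$ has cone angle $2\pi\beta$ along $D_1$, extends smoothly over the section at infinity, and has bounded local potentials. Its class is positive on $D_1$ and on the fibres, hence K\"ahler.

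The scalar curvature is $S=(1-(y\Theta)'')/y$. As $y\Theta$ is a polynomial of degree at most three, $S$ is constant if and only if $(y\Theta)''(0)=1$. This condition reads
\[
\beta=\frac{1+6a-a^2}{2a(2+a)} .
\]
The right-hand side tends to $\infty$ as $a\to0$ and to $1$ as $a\to1$. So every $\beta>1$ is attained.

All holomorphic vector fields on $\mathbb F_2$ are tangent to $D_1$, and they have potentials because $H^{0,1}(\mathbb F_2)=0$. Their Lie algebra contains $H^0(\mathbb P^1,\cO(2))$ as a noncentral abelian ideal, so it is not reductive. We conclude by Remark \ref{reductive}.
\end{proof}

\subsection{Simple normal crossing divisors}\label{holder}
Suppose that $(X,D)$ is log smooth with all $\beta_i<1$. Let $\om$ be a cscK cone metric with $C^{2,\alpha,\beta}$ potential, where $0<\alpha<\min_i\min(1,\beta_i^{-1}-1)$. The Schauder estimates of \cite{Do,GS} give $F\in C^{2,\alpha,\beta}$, and so $\Ric\in C^{0,\alpha,\beta}$.

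Let $f\in C^{0,\alpha,\beta}$ and let $u$ be the solution given by Theorem \ref{thmB}. Then $v=\Delta u$ solves $\Delta v=f-\dv(\Ric(\nabla u))$ with $f$ and $\Ric(\nabla u)$ bounded. So $v$ is H\"older continuous by the De Giorgi--Nash theorem. Applying the Schauder estimates alternately to $\Delta u=v$ and to $\Delta v=f-\langle\Ric,\ddb u\rangle$ gives $u,\Delta u\in C^{2,\alpha,\beta}$. This is the regularity obtained in \cite{Zh}. For a smooth divisor and under Condition \eqref{C}, it implies $u\in C^{4,\alpha,\beta}$ by \cite[Proposition 4.3]{LZ}, as in \cite{KZ}.

On a general klt pair we bound $\Delta u$, but we do not prove that the full form $\ddb u$ is bounded, even for smooth data. Such a bound would be needed to feed Theorem \ref{thmB} directly into the implicit function theorem.

\subsection{Projective bundles}
Theorem 2 of the arXiv version of \cite{KZ} asserts that the projectivisation of a parabolic stable bundle carries cscK cone metrics along the preimage of the divisor. The description of the kernel shows that this statement needs a restriction on the parabolic structure.

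Take $\mathbb P^1$ with four marked points and its hyperbolic metric with cone angles $2\pi\beta<\pi$. Give $\cO\oplus\cO(1)$ generic flags at these points, with weights $0$ and $\frac12$. The parabolic slope is $\frac32$. A line subbundle of degree $1$ contains none of the four flag lines, and one of degree $0$ contains at most two. So every line subbundle has parabolic degree at most $1$, and the bundle is parabolic stable.

On the projectivisation, the vector fields tangent to the four marked fibres are the vertical ones. They form the Lie algebra $\mathbb C\ltimes H^0(\mathbb P^1,\cO(1))$, which is not reductive. By Theorem \ref{thmB} and Remark \ref{reductive}, no K\"ahler class contains a cscK singular cone metric with angles less than $2\pi$ along these fibres. For metrics with $C^{2,\alpha,\beta}$ potential this also follows from \cite{Zh}.

\end{document}
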